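\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ts}{\mathbf{t}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
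\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[]{Metastability for Glauber dynamics of the Hopfield model\\ with extensively many patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study heat-bath Glauber dynamics for the Hopfield model with $n$ spins and $M$ independent random patterns, at inverse temperature $\beta\in(1,\frac32]$. The number of patterns is arbitrary subject to $M\le\alpha_0n$, where $\alpha_0>0$ is a small constant depending on $\beta$. We show that the lowest saddle points around a stored pattern are its symmetric mixtures with one other pattern. Our main result is an Eyring--Kramers formula for the average lifetime of a memory, with relative error $O(\sqrt{(M+\log n)/n})$. The formula is asymptotically exact whenever $M=o(n)$, whereas earlier sharp results require $M$ to be fixed. When $M/n\to\alpha>0$ it is accurate up to a factor $1+O(\sqrt\alpha)$, and we determine the exact exponential rate of both the lifetime and the mixing time. This rate is the difference of two stationary values of the replica-symmetric free energy. In all cases the lifetime is asymptotically exponentially distributed. The proofs use the potential-theoretic approach to metastability, together with a rank-one reduction at each saddle point that does not rely on lumping.
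\end{abstract}

\keywords{Hopfield model, Glauber dynamics, disorder, metastability.}
\subjclass[2020]{60K35; 60K37; 82B44; 82C32; 82C44}
\maketitle

\section{Introduction and main results}

\subsection{Background}

The model of Pastur and Figotin \cite{PF77} and Hopfield \cite{H82} stores each of $M$ patterns in a well of the free energy of $n$ interacting spins. At positive temperature, noise eventually carries the system over a saddle point into another well. The \emph{lifetime of a memory} is therefore a metastable crossover time. The main interest of the model lies in the fact that $M$ may be proportional to $n$.

The equilibrium theory is well developed. Amit, Gutfreund and Sompolinsky found the mixture states for fixed $M$ \cite{AGS85}, and the replica-symmetric equations for $M\sim\alpha n$ \cite{AGS87}. Koch and Piasko \cite{KP89} studied the stationary points rigorously for fixed $M$. For small $\alpha$, Newman \cite{N88} proved that the patterns are surrounded by energy barriers of order $n$, and Bovier and Gayrard \cite{BG97,BG98} and Talagrand \cite{T98,T11} described the wells at positive temperature. For recent work on the free energy at arbitrary load, see Barra and Durante \cite{BD26} and Camilli, Contucci and Mingione \cite{CCM26}. These results do not identify the lowest saddle points when $M$ grows.

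Sharp results on crossover times are available for \emph{fixed} $M$. They are due to an der Heiden \cite{adH07}, in a restricted range of parameters, and to Shkolnikov \cite{S09}, for more general interactions and under an assumption on the landscape. Bovier, den Hollander, Marello, Pulvirenti and Slowik \cite{BdHMPS} compare a randomly diluted version with the undiluted one, again for fixed $M$. The sharp results group the sites into $2^M$ classes according to the values of the patterns. This yields no reduction once $2^M$ exceeds $n$. We know of no earlier result that gives the prefactor of the lifetime when $M\to\infty$, or even its exponential rate when $M/n\to\alpha>0$. The present paper obtains both for $1<\beta\le\frac32$ and small $\alpha$.

Our starting point is the work of Bovier, den Hollander and Marello \cite{BdHM} on couplings of the product form $J(i)J(j)/n$. There the stationary points are governed by a scalar fixed point equation, and the landscape is effectively one-dimensional along a weighted magnetisation. The Hopfield interaction is a sum of $M$ such products. We show that at each relevant saddle point a single product drives the crossover, while all the others can be integrated out.

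\subsection{Glauber dynamics for the Hopfield model}

Let $\xi_i^\ell$, $i\in[n]$, $\ell\in[M]$, be independent and uniform on $\{-1,+1\}$. Their law is denoted by $\cP$, with expectation $\fE$. We call $\xi^\ell=(\xi_i^\ell)_{i\in[n]}$ the $\ell$-th \emph{pattern}, and write $\xi_i=(\xi_i^\ell)_{\ell\in[M]}\in\R^M$. For $\si\in\cS_n=\{-1,+1\}^n$, the Hamiltonian and the Gibbs measure are
\begin{equation}
H_n(\si)=-\frac1{2n}\sum_{i,j\in[n]}(\xi_i\cdot\xi_j)\,\si_i\si_j,\qquad \mu_n(\si)\propto\ee^{-\beta H_n(\si)}.
\end{equation}
Define the rescaled \emph{overlap vector} and the local fields by
\begin{equation}
m(\si)=\frac\beta n\sum_{j\in[n]}\xi_j\si_j,\qquad m^{(i)}(\si)=m(\si)-\frac\beta n\xi_i\si_i,\qquad h_i(\si)=\xi_i\cdot m^{(i)}(\si).
\end{equation}
We consider the continuous-time \emph{heat-bath dynamics} $(\si_t)_{t\ge0}$, in which spin $i$ flips at rate $\frac12(1-\si_i\tanh h_i(\si))$. It is reversible with respect to $\mu_n$. We write $\cL$ for its generator, $\bP_\si$ and $\bE_\si$ for its law and expectation when started at $\si$, and $\tau_B$ for the hitting time of a set $B$. Its mixing time in total variation, from the worst initial state, is $t_{\rm mix}$.

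\subsection{Metastability with many patterns}

Throughout, $\beta\in(1,\frac32]$ is fixed and
\begin{equation}
\eps=\eps_n=\sqrt{(M+\log n)/n}.
\end{equation}

\subsubsection{Memories and mixtures}

Let $a\in(0,\beta)$ be the positive solution of $a=\beta\tanh a$, and put
\begin{equation}
q_*=\tanh^2a,\qquad \delta=\log\cosh a-\frac{a^2}{2\beta}>0.
\end{equation}
With $(e_\ell)$ the standard basis of $\R^M$, the \emph{memories} are the points of $\cM=\{\pm ae_\ell:\ell\in[M]\}$. We start from $\mm=ae_1$. The adjacent \emph{two-pattern mixtures} form the set
\begin{equation}
\cT=\big\{\tfrac12(\mm+\ww):\ \ww\in\cM,\ \ww\ne\pm\mm\big\}.
\end{equation}
Fix a small radius $\rho>0$. For $\ww\in\cM$, let $K_\ww$ be the segment from $\ww$ to $(\beta/a)\ww$, and set
\begin{equation}
A_\ww=\{\si:\dist(m(\si),K_\ww)\le\rho/4\},\qquad A=A_\mm,\qquad B=\bigcup_{\ww\in\cM\setminus\{\mm\}}A_\ww.
\end{equation}
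We use segments so that $A$ contains the pattern $\xi^1$ itself, with $\cP$-probability tending to $1$. The lifetime of the first memory is $\tau_B$.

\subsubsection{Free energies}

For $x\in\R^M$, define
\begin{equation}
\Phi_n(x)=\frac{|x|^2}{2\beta}-\frac1n\sum_{i\in[n]}\log\cosh(\xi_i\cdot x),\qquad \Phi(x)=\fE\,\Phi_n(x).
\end{equation}
To each $\cc\in\{\mm\}\cup\cT$ we attach a unit vector: $v_\mm=e_1$, and $v_\ts=(\mm-\ww)/(a\sqrt2)$ for $\ts=\frac12(\mm+\ww)$. The one-dimensional free energy in this direction is
\begin{equation}\label{eq:G}
G_\cc(y)=-\frac1n\log\int_{z\perp v_\cc,\ |z|\le\rho}\ee^{-n\Phi_n(\cc+yv_\cc+z)}\,\dd z,\qquad |y|\le\rho.
\end{equation}
The \emph{levels} of the well and of the saddle points are
\begin{equation}
F_n(\mm)=\min_{|y|\le\rho}G_\mm(y),\qquad F_n(\ts)=\max_{|y|\le\rho}G_\ts(y),\quad\ts\in\cT.
\end{equation}

Their limits are described by the replica-symmetric functional of \cite{AGS87}. Let $N$ denote a standard normal variable, independent of everything else and included in $\fE$. For $w\in\R^2$ near $(a,0)$ or $(\frac a2,\frac a2)$, put $S_w=w_1\xi_1^1+w_2\xi_1^2$. For small $\alpha\geq0$, let $p$ be the unique solution in $[0,\rho^2]$ of
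\begin{equation}\label{eq:RS}
p=\frac{\alpha\beta^2q}{(1-\beta+\beta q)^2},\qquad q=\fE\tanh^2(S_w+\sqrt p\,N),
\end{equation}
and define
\begin{equation}\label{eq:FRS}
\begin{aligned}
F_{\beta,\alpha}(w)&=\frac{|w|^2}{2\beta}-\fE\log\cosh(S_w+\sqrt p\,N)+\frac{p(1-q)}2-\alpha\,\psi(q),\\
\psi(q)&=\frac12\Big[\frac{\beta q}{1-\beta+\beta q}-\log(1-\beta+\beta q)\Big].
\end{aligned}
\end{equation}
In Appendix~\ref{app} we check that $F_{\beta,\alpha}$ has a unique stationary point $\mm_\alpha$ near $(a,0)$, and a unique stationary point $\ts_\alpha$ near $(\frac a2,\frac a2)$. Put
\begin{equation}\label{eq:Gamma}
\Gamma(\beta,\alpha)=F_{\beta,\alpha}(\ts_\alpha)-F_{\beta,\alpha}(\mm_\alpha)
=\tfrac12\delta-\alpha\big[\psi(\tfrac12q_*)-\psi(q_*)\big]+O(\alpha^2).
\end{equation}
The term in square brackets is positive, so a small load lowers the barrier.

\subsubsection{Metastable crossover}

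For every $\beta\in(1,\frac32]$ and every sufficiently small $\rho>0$ there is an $\alpha_0>0$ such that the following theorems hold for all sequences $M=M(n)$ with $2\le M\le\alpha_0n$. Implicit constants depend only on $\beta$ and $\rho$.

\begin{theorem}[{\bf Average crossover time}]\label{thm:mean}
With $\cP$-probability tending to $1$, uniformly in $\si\in A$,
\begin{equation}\label{eq:EK}
\bE_\si[\tau_B]=[1+O(\eps_n)]\,\frac{2\pi}{\sqrt{(\beta-1)(1-\beta+\beta q_*)}}\,\Big(\sum_{\ts\in\cT}\ee^{-n[F_n(\ts)-F_n(\mm)]}\Big)^{-1}.
\end{equation}
\end{theorem}

\begin{theorem}[{\bf Exponential law}]\label{thm:exp}
With $\cP$-probability tending to $1$, uniformly in $\si\in A$ and $t\ge0$,
\begin{equation}
\bP_\si\big(\tau_B>t\,\bE_\si[\tau_B]\big)=\ee^{-t}+o(1).
\end{equation}
\end{theorem}

The next two theorems evaluate the exponent in \eqref{eq:EK}. The first gives its leading order at any small load. The second shows how it depends on the patterns when the load is low.

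\begin{theorem}[{\bf Exponent at positive load}]\label{thm:rate}
If $M/n\to\alpha\in[0,\alpha_0]$, then, in $\cP$-probability and uniformly in $\si\in A$,
\begin{equation}
\lim_{n\to\infty}\frac1n\log\bE_\si[\tau_B]=\lim_{n\to\infty}\frac1n\log t_{\rm mix}=\Gamma(\beta,\alpha).
\end{equation}
\end{theorem}

\begin{theorem}[{\bf Randomness of the exponent}]\label{thm:random}
With $\cP$-probability tending to $1$, uniformly in $\si\in A$,
\begin{equation}
\log\bE_\si[\tau_B]=\frac{n\delta}2-\frac{\log\cosh a}2\,\max_{2\le\ell\le M}|\xi^1\cdot\xi^\ell|+O(M+\log n).
\end{equation}
\end{theorem}

The scalar products $\xi^1\cdot\xi^\ell$ are independent simple random walks at time $n$. If $M\to\infty$ and $M=O(\sqrt n)$, then the maximum is asymptotic to $\sqrt{2n\log M}$ in probability, and it dominates the error term.

\subsection{Discussion on the range of parameters}

Three limitations should be noted. First, we do not treat $\beta>\frac32$. The bound $\frac32$ is used for the landscape analysis in Section~\ref{sec:land}, and we do not expect it to be optimal. Some bound is needed for these statements: by Lemma~\ref{lem:hess} and its proof, the mixtures acquire $M-2$ further unstable directions when $\beta(1-\frac12q_*)>1$. This happens at $\beta\approx1.74$, as observed in \cite{AGS85}. Second, $\alpha_0$ is small and not explicit. Third, for $\alpha>0$ we determine the prefactor only up to a factor $1+O(\sqrt\alpha)$. The exponential law and the exponential rate are exact also in that case.

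\subsection{Techniques and outline}

We follow the potential-theoretic approach of Bovier, Eckhoff, Gayrard and Klein \cite{BEGK}; see also the monograph \cite{BdH15}. At a mixture $\ts$ we split off the couplings $J(i)J(j)/n$ with $J(i)=v_\ts\cdot\xi_i$, which are of the type studied in \cite{BdHM}. The remaining $M-1$ directions are handled through the local convexity of $\Phi_n$, an idea developed for the wells in \cite{BG97,BG98,T98}. We pass between spins and an auxiliary Gaussian field as in Bauerschmidt and Bodineau \cite{BB19}. The test function for the capacity is the usual error function, and coupling is used to reach pointwise statements, as in Bianchi, Bovier and Ioffe \cite{BBI09,BBI12}.

Two further steps are needed. One is a classification of the lowest saddle points that is uniform in $M$. The other is a lower bound on the capacity that needs no lumping. We obtain it by differentiating the conditional mean of the equilibrium potential along the unstable direction.

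Section~\ref{sec:prep} collects preliminary estimates. Section~\ref{sec:land} analyses the landscape. Section~\ref{sec:red} carries out the reduction to one dimension. Section~\ref{sec:cap} estimates the valley and the capacity. Section~\ref{sec:proofs} proves Theorems~\ref{thm:mean}--\ref{thm:random}. Appendix~\ref{app} computes the limits of the levels by the cavity method.

\section{Preparations}\label{sec:prep}

Section~\ref{sec:aux} introduces the auxiliary field. Section~\ref{sec:typ} lists the properties of the patterns that we need. Section~\ref{sec:lc} recalls facts on log-concave measures.

The letters $c,C$ denote positive constants. We first choose $\rho$ small, in terms of constants that depend only on $\beta$. We then choose $\alpha_0$ small and $n$ large, so that $\eps$ is as small as we wish in terms of $\beta$ and $\rho$. We often use that
\begin{equation}\label{eq:entropy}
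n^{-1/2}\le\eps,\qquad n\,(C/\eps)^M\le\ee^{C'n\eps}.
\end{equation}

\subsection{Auxiliary field and Dirichlet form}\label{sec:aux}

On $\cS_n\times\R^M$ consider the probability measure
\begin{equation}
Q(\si,\dd x)=\frac1{2^nZ_n}\exp\Big[-\frac{n|x|^2}{2\beta}+\sum_{i}\si_i\,\xi_i\cdot x\Big]\dd x,\qquad Z_n=\int\ee^{-n\Phi_n(x)}\dd x.
\end{equation}
Under $Q$ the configuration $\si$ has law $\mu_n$. Given $\si$, the field $x$ is Gaussian with mean $m(\si)$ and covariance $(\beta/n)I$. In particular,
\begin{equation}\label{eq:gauss}
Q(|x-m|>2\eps\mid\si)\le\tfrac12,\qquad Q(|x-m|>2\eps+s\mid\si)\le\ee^{-ns^2/3},\quad s\geq0.
\end{equation}
The field has density $\ee^{-n\Phi_n}/Z_n$. Given $x$, the spins are independent with means $\tanh(\xi_i\cdot x)$, so that
\begin{equation}\label{eq:mx}
Q(m\mid x)=x-\beta\nabla\Phi_n(x),\qquad Q\big(|m-Q(m\mid x)|^2\,\big|\,x\big)\le\beta^2\eps^2.
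\end{equation}
The Hessians are $\nabla^2\Phi_n=\beta^{-1}I-D_n$ and $\nabla^2\Phi=\beta^{-1}I-D$, where
\begin{equation}
D_n(x)=\frac1n\sum_i\xi_i\xi_i^{\mathsf T}\sech^2(\xi_i\cdot x),\qquad D(x)=\fE D_n(x).
\end{equation}

For $g:\cS_n\to\R$, let $\partial_ig$ be half the difference between the values of $g$ at $\si_i=+1$ and at $\si_i=-1$. It depends only on $\si_{-i}=(\si_j)_{j\ne i}$. The Dirichlet form is
\begin{equation}
\cE(g)=\sum_i\mu_n\big(\Var(g\mid\si_{-i})\big)=\sum_i\mu_n\big(\sech^2(h_i)\,(\partial_ig)^2\big).
\end{equation}
Put $\hat g(x)=Q(g\mid x)$ and $\cE_x(g)=\sum_i\sech^2(\xi_i\cdot x)\,Q((\partial_ig)^2\mid x)$. If $\|D_n(0)\|\le2$, then
\begin{equation}\label{eq:transfer}
\Var(g\mid x)\le\cE_x(g),\qquad|\nabla\hat g(x)|^2\le2n\,\cE_x(g),\qquad Q(\cE_x(g))\le\cE(g).
\end{equation}
The first inequality is that of Efron and Stein. The second follows from $\nabla\hat g=\Cov(g,\sum_i\xi_i\si_i\mid x)$ by Cauchy--Schwarz, since $0\le D_n(x)\le D_n(0)$. The third holds because conditioning on $x$ in addition to $\si_{-i}$ lowers the mean conditional variance.

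\subsection{Estimates on the patterns}\label{sec:typ}

\begin{lemma}[{\bf Typical patterns}]\label{lem:typ}
With $\cP$-probability tending to $1$:
\begin{itemize}
\item[(a)] $\|D_n(x)-D(x)\|\le C\eps$ for all $x\in\frac12(\cM+\cM)$. In particular, $\|D_n(0)-I\|\le C\eps$.
\item[(b)] $\|D_n(x)-D_n(x')\|\le C(\eps^2+|x-x'|^{1/2})$ for all $x,x'\in\R^M$.
\item[(c)] $|\Phi_n(x)-\Phi(x)|\le C\eps$ for all $|x|\le11$.
\end{itemize}
\end{lemma}

\begin{proof}
For a unit vector $w$, the variable $w\cdot\xi_i$ is sub-Gaussian with constant $1$. Bernstein's inequality and a $\frac14$-net of the sphere show, for fixed $x$ and fixed $I\subset[n]$, that with probability at least $1-4\ee^{-s}$,
\[
\|D_n(x)-D(x)\|\le C\Big(\sqrt{\tfrac{M+s}n}+\tfrac{M+s}n\Big),\qquad\Big\|\sum_{i\in I}\xi_i\xi_i^{\mathsf T}\Big\|\le C(|I|+M+s).
\]
A union bound with $s=5\log n$ gives (a). A union bound over $I$, with $s=|I|\log(\ee n/|I|)+5\log n$, gives $\|\sum_{i\in I}\xi_i\xi_i^{\mathsf T}\|\le Cn(\eps^2+\sqrt{|I|/n})$ for all $I$. Apply this to $I=\{i:|\xi_i\cdot(x-x')|>|x-x'|^{1/2}\}$, which has at most $2n|x-x'|$ elements by (a). Since $\sech^2$ is $1$-Lipschitz with values in $[0,1]$, we get (b). Finally, $\Phi_n-\Phi$ vanishes at $0$ and has sub-Gaussian increments of size $C|x-x'|/\sqrt n$. So (c) follows from the tail version of Dudley's inequality \cite[Theorem 8.1.6]{V18}.
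\end{proof}

Until Section~\ref{sec:rate} we fix patterns that satisfy (a)--(c). These properties are invariant under signed permutations of the patterns. Hence every statement about $\mm$ applies to each $\ww\in\cM$.

Note that $|m|\le\sqrt2\beta$ and $m(\xi^1)=\beta e_1+O(\eps)$. It follows that
\begin{equation}\label{eq:tail}
\min_\si\mu_n(\si)\ge\ee^{-3n},\qquad Q(|x|>10)\le\ee^{-4n}.
\end{equation}
Put $f(u)=u^2/(2\beta)-\log\cosh u$, so that $\Phi(x)=\fE f(\xi_1\cdot x)$. The function $f$ is even, decreases on $[0,a]$ from $0$ to $-\delta$, and increases afterwards. Thus $\min\Phi=\Phi(\mm)=-\delta$. Moreover $|\nabla\Phi(x)|\le|x|+1$. By (c), \eqref{eq:entropy} and \eqref{eq:tail}, $Z_n$ equals $\ee^{n\delta+O(n\eps)}$ times the volume of the unit ball. Consequently, for $|x_0|\le10$ and $l\le0$,
\begin{equation}\label{eq:LD}
Q(|x-x_0|\le\eps)\ge\ee^{-n(\Phi(x_0)+\delta+C\eps)},\qquad Q(\Phi(x)\ge l)\le\ee^{-n(l+\delta-C\eps)}.
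\end{equation}

\subsection{Log-concave measures}\label{sec:lc}

Let $\nu$ have density proportional to $\ee^{-nU}$ on a compact convex set of dimension $d$, with $\nabla^2U\ge\kappa I$. By the Brascamp--Lieb inequality \cite{BL76} and Gaussian concentration \cite{L01},
\begin{equation}\label{eq:BL}
\Var_\nu(g)\le\frac{\nu(|\nabla g|^2)}{\kappa n},\qquad\nu(|g-\nu(g)|>s)\le2\ee^{-\kappa ns^2/2}\quad\text{if }|\nabla g|\le1.
\end{equation}
If the set contains $0$, then
\begin{equation}\label{eq:moment}
\nu(|z|^2)\le\frac{2d}{\kappa n}+\frac{|\nabla U(0)|^2}{\kappa^2}.
\end{equation}
Indeed, $n\,\nu(z\cdot\nabla U)\le d$ by the divergence theorem, while $z\cdot\nabla U(z)\ge\frac\kappa2|z|^2-\frac1{2\kappa}|\nabla U(0)|^2$.

\section{Metastable landscape}\label{sec:land}

Section~\ref{sec:scalar} studies a scalar fixed point equation. Section~\ref{sec:gates} uses it to find the lowest saddle points of $\Phi$. Section~\ref{sec:hess} computes gradients and Hessians.

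\subsection{A scalar fixed point equation}\label{sec:scalar}

The following equation is that of a Curie--Weiss model in a symmetric random field. For a two-valued field, $\beta=\frac32$ is its tricritical point \cite{A78}.

\begin{lemma}[{\bf At most one positive solution}]\label{lem:scalar}
Let $Y$ be a symmetric random variable and $T(u)=\fE\tanh(u+Y)$. Then $T(u)=u/\beta$ has at most one solution $u>0$. If it has one, then $T'(u)<1/\beta<T'(0)$.
\end{lemma}

\begin{proof}
Put $R=(\cosh2u+\cosh2Y)^{-1}$. By symmetry, $T(u)=\sinh(2u)\,\fE R$. Define
\[
P_1(u)=\frac1{\fE R}-\cosh2u,\qquad P_2(u)=\frac{\beta\sinh2u}u-\cosh2u=\sum_{j\ge0}\Big(\frac{2\beta}{2j+1}-1\Big)\frac{(2u)^{2j}}{(2j)!}.
\]
For $u>0$ we have $P_1'=2\sinh(2u)[\fE R^2/(\fE R)^2-1]\ge0$. Since $\beta\le\frac32$, we also have $P_2'<0$. Hence
\[
P_1(u)-P_2(u)=\sinh(2u)\Big(\frac1{T(u)}-\frac\beta u\Big)
\]
has a strictly positive derivative, and so at most one zero. At such a zero, positivity of the derivative reads $T'(u)<1/\beta$. If there is a zero, then the limit at $0$, which is $2/T'(0)-2\beta$, is negative.
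\end{proof}

\subsection{Stationary points and gates}\label{sec:gates}

The memory $\mm$ is separated from all the others by the \emph{wall}
\[
\cW=\Big\{x\in\R^M:x_1=\max_{\ell\ge2}|x_\ell|\Big\}.
\]
For $\ts=\frac12(\mm+\ww)$ we have
\begin{equation}\label{eq:segment}
\Phi(\ts+yv_\ts)=\tfrac12\big[f(a)+f(\sqrt2\,y)\big].
\end{equation}
So $\Phi(\ts)=-\delta/2$, and $\Phi$ decreases along the segments from $\ts$ to $\mm$ and to $\ww$.

\begin{proposition}[{\bf Landscape}]\label{prop:land}
\begin{itemize}
\item[(a)] At a stationary point of $\Phi$, all non-zero coordinates have the same modulus.
\item[(b)] For every $d>0$ there is an $\eta>0$, independent of $M$, such that $\Phi(x)\ge-\delta+\eta$ if $\dist(x,\cM)\ge d$, and $\Phi(x)\ge-\frac12\delta+\eta$ if $x\in\cW$ and $\dist(x,\cT)\ge d$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\xi^\ell$ for $\xi_1^\ell$ in this proof. Since $\Phi$ is invariant under signed permutations, we may assume that $x_1\ge x_2\ge\dots\ge0$.

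(a) Take two coordinates $j<\ell$, and apply Lemma~\ref{lem:scalar} with $Y=\sum_{k\ne j,\ell}x_k\xi^k$. The equations $\partial_j\Phi=\partial_\ell\Phi=0$ are equivalent to
\begin{equation}\label{eq:pair}
T(x_j+x_\ell)=(x_j+x_\ell)/\beta,\qquad T(x_j-x_\ell)=(x_j-x_\ell)/\beta.
\end{equation}
Hence $x_j>x_\ell>0$ is impossible.

(b) Since $\Phi(x)\ge|x|^2/(2\beta)-|x|\ge0$ for $|x|\ge3$, we may assume that $|x|\le4$. To obtain uniformity in $M$ we compactify. Let $\mathcal X$ be the set of pairs $(x,s)$, where $x_1\ge x_2\ge\dots\ge0$ is an infinite sequence and $|x|^2\le s\le16$. It is compact in the product topology. Put
\[
S=\sum_\ell x_\ell\xi^\ell+\sqrt{s-|x|^2}\,N,\qquad\Phi(x,s)=\fE f(S).
\]
The coordinates beyond the $k$-th are at most $4/\sqrt k$, and $f'''$ is bounded. By Lindeberg's argument, replacing their signs by Gaussians changes $\Phi$ by $O(k^{-1/2})$. So $\Phi$ is continuous on $\mathcal X$. The two squared distances in (b) extend continuously, as $s-2ax_1+a^2$ and $s-a(x_1+x_2)+a^2/2$. It therefore suffices to identify the minimisers of $\Phi$ on $\mathcal X$ and on $\mathcal X\cap\{x_1=x_2\}$.

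If $\Phi=-\delta$, then $|S|=a$ almost surely, so $\fE S^4=s^2$. But $\fE S^4=3s^2-2\sum_\ell x_\ell^4$. Hence $x_1^2=s=a^2$, which proves the first claim.

Now let $(x,s)$ be a minimiser on $\{x_1=x_2\}$. Then $\Phi\le-\delta/2$, so $0<s<9$. Put $b=x_1$.

Suppose first that $b>0$, and let $j\ge2$ be the number of coordinates equal to $b$. These coordinates can be varied together, and each of the others can be varied separately, keeping the Gaussian part fixed. By symmetry among the first $j$, all partial derivatives vanish. By \eqref{eq:pair}, with the Gaussian part included in $Y$, all other coordinates are zero.

If the Gaussian part were non-zero, then varying its variance would give $\fE f''(S)=0$. With $Y=S-b\xi^1$ we would have $T(b)=b/\beta$ and $T'(b)=1/\beta$, contrary to Lemma~\ref{lem:scalar}.

If $j\ge3$, take $Y=S-b\xi^1-b\xi^2$. Then $T(2b)=2b/\beta$, so $T'(0)>1/\beta$. On vectors supported by $[j]$ with zero sum, the Hessian acts as multiplication by
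\[
1/\beta-\fE[(1-\xi^1\xi^2)\sech^2S]=1/\beta-T'(0)<0.
\]
A small step in the direction $(1,1,-2,0,\dots)$ keeps the two largest coordinates equal and lowers $\Phi$. This is impossible. Hence $j=2$, $\Phi=\frac12f(2b)$ and $b=a/2$.

It remains to exclude $b=0$. In that case $S=\sqrt s\,N$ and $\fE f''(S)=0$, that is, $\fE\sech^2S=1/\beta$. By Jensen's inequality,
\[
\fE f^{(4)}(S)=\fE[6\sech^4S-4\sech^2S]>6\beta^{-2}-4\beta^{-1}\ge0.
\]
Replacing $S$ by $u\xi^1+u\xi^2+\sqrt{s-2u^2}\,N$ changes $\Phi$ by $-\frac16u^4\,\fE f^{(4)}(S)+O(u^6)$. This is negative for small $u$, a contradiction.
\end{proof}

\subsection{Gradients and Hessians}\label{sec:hess}

Put $\theta_\mm=1-q_*$, and $\theta_\ts=1$ for $\ts\in\cT$.

\begin{lemma}[{\bf Local structure}]\label{lem:hess}
We have $1-\frac12q_*<1/\beta$. There are $\kappa,C>0$, depending only on $\beta$, such that for small $\rho$ and $\eps$:
\begin{itemize}
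\item[(a)] $\nabla^2\Phi_n(x)\ge\kappa I$ if $\dist(x,K_\mm)\le2\rho$.
\item[(b)] If $\ts\in\cT$ and $|x-\ts|\le2\rho$, then $\nabla^2\Phi_n(x)$ and $\nabla^2\Phi(x)$ are at least $\kappa$ as quadratic forms on $v_\ts^\perp$.
\item[(c)] For $\cc\in\{\mm\}\cup\cT$ and all $x$, $|\nabla\Phi_n(\cc)|\le C\eps$ and $|D_n(x)v_\cc-\theta_\cc v_\cc|\le C(\eps+|x-\cc|)$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:scalar}, with $Y=\pm a/2$ and $u=a/2$, gives $1-\frac12q_*=T'(a/2)<1/\beta$. For $u\ge a$ we have $D_n(ue_1)=\sech^2(u)D_n(0)\le(1-q_*)D_n(0)$. At $\ts=\frac a2(e_1+e_2)$ we have $\sech^2(\xi_i\cdot\ts)=1-\frac12q_*(1+\xi_i^1\xi_i^2)$. So $D(\ts)$ has eigenvalue $1$ on $v_\ts$, eigenvalue $1-q_*$ on $\ts$, and eigenvalue $1-\frac12q_*$ on the orthogonal complement of these vectors. Now (a) and (b) follow from Lemma~\ref{lem:typ}(a,b), and from the fact that $D$ is Lipschitz uniformly in $M$.

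Since $\xi_i\cdot\cc\in\{0,\pm a\}$, we have $\tanh(\xi_i\cdot\cc)=\xi_i\cdot\cc/\beta$. Hence $\nabla\Phi_n(\cc)=(I-D_n(0))\cc/\beta=O(\eps)$. Moreover $D_n(\cc)v_\cc=\theta_\cc v_\cc+O(\eps)$. Finally, $|v_\cc\cdot\xi_i|\le\sqrt2$, so for every unit vector $w$,
\[
|w\cdot(D_n(x)-D_n(\cc))v_\cc|\le\frac{\sqrt2}n\sum_i|w\cdot\xi_i|\,|\xi_i\cdot(x-\cc)|\le2\sqrt2\,|x-\cc|.\qedhere
\]
\end{proof}

\section{Reduction to one dimension}\label{sec:red}

Section~\ref{sec:profile} shows that $G_\cc$ is nearly quadratic. Section~\ref{sec:weight} computes the Gaussian average that appears in both bounds on the capacity.

\subsection{The one-dimensional free energy}\label{sec:profile}

Fix $\cc\in\{\mm\}\cup\cT$ and write $v=v_\cc$. Consider the cylinder
\[
\cC_\cc=\{\cc+yv+z:\ |y|\le\rho,\ z\perp v,\ |z|\le\rho\}.
\]
Let $\nu_y$ be the law of $(\si,x)$ under $Q$, conditioned on $x\in\cC_\cc$ and on the value of $y$. By Lemma~\ref{lem:hess}, \eqref{eq:BL} and \eqref{eq:moment} apply to the law of $z$ under $\nu_y$. Introduce the weighted magnetisation
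\[
X=\frac1{\sqrt n}\sum_i(v\cdot\xi_i)\si_i=\frac{\sqrt n}\beta\,v\cdot m.
\]
The measure $\nu_y$ is obtained from $\nu_0$ by tilting with $\ee^{\sqrt n\,yX}$. Therefore
\begin{equation}\label{eq:tilt}
\frac{\dd}{\dd y}\nu_y(g)=\sqrt n\,\Cov_{\nu_y}(g,X),\qquad G_\cc''(y)=\frac1\beta-\Var_{\nu_y}(X).
\end{equation}

\begin{lemma}[{\bf Profile}]\label{lem:profile}
For $|y|\le\rho$, with constants that depend only on $\beta$:
\begin{itemize}
\item[(a)] $\nu_y(|m-\cc|^2)\le C(\eps+|y|)^2$ and $\Var_{\nu_y}(\hat X)\le C(\eps+|y|)^2$.
\item[(b)] $G_\cc''(y)=1/\beta-\theta_\cc+O(\eps+|y|)$, and $G_\cc$ has a unique stationary point $y_\cc=O(\eps)$. In particular, $F_n(\cc)=G_\cc(y_\cc)$.
\item[(c)] $nF_n(\cc)=n\Phi_n(\cc)+\frac12(M-1)\log n+O(n\eps^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto $v^\perp$. Lemma~\ref{lem:hess}(c) gives
\begin{equation}\label{eq:perp}
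|\Pi\nabla\Phi_n(\cc+yv)|\le C(\eps+y^2).
\end{equation}
By \eqref{eq:moment}, $\nu_y(|x-\cc|^2)\le C(\eps+|y|)^2$. Since $|\nabla\Phi_n(x)|\le C(\eps+|x-\cc|)$, the first bound in (a) follows from \eqref{eq:mx}. Next, $\nabla\hat X=\sqrt n\,D_n(x)v$. By \eqref{eq:BL}, $\Var_{\nu_y}(\hat X)\le\kappa^{-1}\nu_y(|\Pi D_n(x)v|^2)$, and the second bound follows from Lemma~\ref{lem:hess}(c).

We have $\Var(X\mid x)=v\cdot D_n(x)v=\theta_\cc+O(\eps+|x-\cc|)$. With (a) and \eqref{eq:tilt}, this gives the formula for $G_\cc''$. We choose $\rho$ so small that the error in this formula is at most $\frac12|1/\beta-\theta_\cc|$. Since $G_\cc'(0)=\nu_0(v\cdot\nabla\Phi_n)=O(\eps)$, we get (b), and also $F_n(\cc)=G_\cc(0)+O(\eps^2)$.

Finally, for $z\perp v$ with $|z|\le\rho$, the difference $\Phi_n(\cc+z)-\Phi_n(\cc)$ lies between $\frac\kappa4|z|^2-C\eps^2$ and $C|z|^2+C\eps^2$. Gaussian integration in \eqref{eq:G} gives (c).
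\end{proof}

Abbreviate
\begin{equation}
\gamma=1-\frac1\beta,\qquad\lambda=\beta\gamma=\beta-1,\qquad W_\cc=\frac{\ee^{-nF_n(\cc)}}{\sqrt n\,Z_n}.
\end{equation}
In the variable $Y=\sqrt n\,(y-y_\cc)$, the restriction of $Q$ to $\{x\in\cC_\cc\}$ has density
\begin{equation}\label{eq:density}
W_\cc\,\ee^{-n[G_\cc(y)-F_n(\cc)]},\qquad n[G_\cc(y)-F_n(\cc)]=\tfrac12Y^2\Big(\frac1\beta-\theta_\cc+O\Big(\eps+\frac{|Y|}{\sqrt n}\Big)\Big).
\end{equation}
Here, too, the error is at most half of the main term.

\subsection{A Gaussian average near the saddle point}\label{sec:weight}

For $\ts\in\cT$, put
\[
X_\ts=\frac{\sqrt n}\beta(v_\ts\cdot m-y_\ts),\qquad R_\ts=\{\si:|m(\si)-\ts|\le\rho/2\}.
\]
The sets $R_\ts$ are pairwise disjoint, and so are the cylinders $\cC_\ts$.

\begin{lemma}[{\bf Weight of a saddle point}]\label{lem:weight}
If $\lambda'=\lambda+O(\eps)$, then
\[
\mu_n\big(\ee^{-\lambda'X_\ts^2};R_\ts\big)\le[1+O(\eps)]\sqrt{2\pi/\gamma}\;W_\ts.
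\]
\end{lemma}

\begin{proof}
Given $\si$, the variable $Y=\sqrt n(v_\ts\cdot x-y_\ts)$ is Gaussian with mean $\beta X_\ts$ and variance $\beta$. Put $b=\lambda'/[\beta(\beta-2\lambda')]$, which is positive because $\beta<2$. Then
\[
Q(\ee^{-bY^2}\mid\si)=\sqrt{(\beta-2\lambda')/\beta}\;\ee^{-\lambda'X_\ts^2}.
\]
Tilting by $\ee^{-bY^2}$ shrinks the mean and the variance of $Y$, and leaves the other components of $x$ unchanged. So for $\si\in R_\ts$, restricting this expectation to $x\in\cC_\ts$ changes it by a factor $1-O(\ee^{-cn})$. Next, $2b=2\gamma/(2-\beta)+O(\eps)$ exceeds $2\gamma$. By \eqref{eq:density} and Laplace's method,
\[
Q(\ee^{-bY^2};x\in\cC_\ts)=[1+O(\eps)]\sqrt{2\pi/(2b-\gamma)}\;W_\ts.
\]
The claim follows from $2b-\gamma=\gamma\beta/(2-\beta)+O(\eps)$ and $\beta-2\lambda'=2-\beta+O(\eps)$.
\end{proof}

\section{Capacity and valley estimates}\label{sec:cap}

Section~\ref{sec:valley} computes the measure of the valley. Section~\ref{sec:rough} proves a rough Poincar\'e inequality and excludes deep traps. Section~\ref{sec:capacity} estimates the capacity. Section~\ref{sec:coupling} shows that the starting point in the valley is irrelevant.

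\subsection{Measure of the valley}\label{sec:valley}

\begin{lemma}[{\bf Weight of the valley}]\label{lem:valley}
We have $\mu_n((A\cup B)^c)\le\ee^{-cn}$ and
\[
\mu_n(A)=[1+O(\eps)]\sqrt{\frac{2\pi}{1/\beta-1+q_*}}\;W_\mm.
\]
Moreover, $W_\mm=\ee^{O(n\eps)}$ and $W_\ts=\ee^{-n\delta/2+O(n\eps)}$ for $\ts\in\cT$.
\end{lemma}

\begin{proof}
By \eqref{eq:gauss}, \eqref{eq:LD} and Proposition~\ref{prop:land}(b), outside an event of $Q$-probability $\ee^{-cn}$ we have $|x-m|\le\rho/8$ and $|x-\ww|\le\rho/8$ for some $\ww\in\cM$. In that case $\si\in A_\ww$, and $\si\in A$ if and only if $x\in\cC_\mm$. By \eqref{eq:LD}, $Q(x\in\cC_\mm)\ge\ee^{-Cn\eps}$. Evaluating $Q(x\in\cC_\mm)$ by \eqref{eq:density} and Laplace's method gives the formula and the estimate on $W_\mm$. The estimate on $W_\ts$ follows from Lemmas~\ref{lem:profile}(c) and \ref{lem:typ}(c).
\end{proof}

\subsection{Rough estimates}\label{sec:rough}

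\begin{lemma}[{\bf Poincar\'e inequality along a path}]\label{lem:path}
Let $g$ vanish on $A_\ww$. Suppose that $x_0$ is joined to $\ww$ by a continuous path in $\{|x|\le10\}$ on which $\Phi\le\Phi(x_0)+\Delta$. Then
\[
Q(g^2;|x-x_0|\le\eps)\le\ee^{n(\Delta+C\eps)}\cE(g).
\]
\end{lemma}

\begin{proof}
Using a maximal $\eps$-separated subset of the path, choose points $x_0,x_1,\dots,x_k=\ww$ on it with $|x_j-x_{j+1}|\le2\eps$ and $k\le(C/\eps)^M$. Let $B_j$ and $B_j'$ be the balls around $x_j$ of radii $\eps$ and $3\eps$. Let $\bar p$ be the maximum on $B_0$ of the density of $x$. By Lemma~\ref{lem:typ}(c), this density is at least $\bar p\,\ee^{-n(\Delta+C\eps)}$ on each $B_j'$. So \eqref{eq:transfer} gives
\[
\bar p\int_{B_j'}|\nabla\hat g|^2\dd x\le2n\,\ee^{n(\Delta+C\eps)}\cE(g).
\]
Lebesgue measure on a ball of diameter at most $1$ has Poincar\'e constant at most $1$, in every dimension \cite{PW60}. Let $g_j$ be the mean of $\hat g$ on $B_j$. Since $B_j\cup B_{j+1}\subset B_j'$, both $\bar p\,|B_0|(g_j-g_{j+1})^2$ and $\bar p\int_{B_0}(\hat g-g_0)^2\dd x$ are at most $Cn\,\ee^{n(\Delta+C\eps)}\cE(g)$.

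For $x\in B_k$, \eqref{eq:mx} gives $Q(A_\ww\mid x)\ge\frac12$. Hence $\hat g(x)^2\le\Var(g\mid x)\le\cE_x(g)$, and so $\bar p\,|B_0|g_k^2$ obeys the same bound. Summing along the chain and using \eqref{eq:entropy}, we obtain the claim for $\hat g^2$ in place of $g^2$. It remains to add $Q(\Var(g\mid x))\le\cE(g)$.
\end{proof}

\begin{lemma}[{\bf No deep traps}]\label{lem:traps}
$\max_{\si\in\cS_n}\bE_\si[\tau_{A\cup B}]\le\ee^{n(\delta/2-c)}$.
\end{lemma}

\begin{proof}
Let $|x_0|\le10$. The gradient flow of the analytic function $\Phi$ started at $x_0$ stays in this ball, and converges to a stationary point $x_*$. We apply Proposition~\ref{prop:land}(a). If $x_*$ has one non-zero coordinate, then it is a memory. If it has two, then it is a two-pattern mixture, and we descend further to a memory by \eqref{eq:segment}.

In all other cases, a signed permutation maps $x_*$ to a point of $\cW$ at distance at least $a/4$ from $\cT$. Then $\Phi(x_0)\ge\Phi(x_*)\ge-\frac12\delta+\eta$, where we may take $\eta\le\delta/4$. We continue along the segments from $x_*$ to $0$ and from $0$ to $\mm$. On these segments $\Phi\le0$, because $u^{-1}\frac{\dd}{\dd u}\Phi(ux_*)$ is non-decreasing in $u>0$ and vanishes at $u=1$, and likewise for $\mm$.

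Thus every $x_0$ is joined to a memory with $\Delta\le\frac12\delta-\eta$. Let $g$ vanish on $A\cup B$. Cover $\{|x|\le10\}$ by $(C/\eps)^M$ balls of radius $\eps$. Lemma~\ref{lem:path} and \eqref{eq:tail} give
\[
\mu_n(g^2)\le\ee^{n(\delta/2-\eta+C\eps)}\cE(g)+\ee^{-n}\mu_n(g^2).
\]
So the process killed on $A\cup B$ has principal eigenvalue $\lambda_0\ge\ee^{-n(\delta/2-\eta/2)}$. Now integrate the bound $\bP_\si(\tau_{A\cup B}>t)\le\min\{1,\mu_n(\si)^{-1/2}\ee^{-\lambda_0t}\}$.
\end{proof}

\subsection{Capacity estimates}\label{sec:capacity}

By the Dirichlet principle, $\capa(A,B)$ is the minimum of $\cE(g)$ over all $g$ that equal $1$ on $A$ and $0$ on $B$. The minimiser is the equilibrium potential $g^*(\si)=\bP_\si(\tau_A<\tau_B)$. Put
\begin{equation}
\capa_\ts=\beta\sqrt{\gamma/2\pi}\;W_\ts,\qquad\ts\in\cT.
\end{equation}

\begin{proposition}[{\bf Capacity}]\label{prop:cap}
$\capa(A,B)=[1+O(\eps)]\sum_{\ts\in\cT}\capa_\ts$.
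\end{proposition}

Let $L=C_0\sqrt{\log n}$, with $C_0$ so large that $\ee^{-\gamma L^2/4}\le1/n$. Note that $L/\sqrt n=O(\eps)$, and that $n^{-1}\sum_i(v_\ts\cdot\xi_i)^2=1+O(\eps)$.

\subsubsection{Upper bound: Dirichlet principle}

Let $\varphi$ be the distribution function of a centred normal variable of variance $1/\lambda$ conditioned to lie in $[-L,L]$. Take $g=\varphi(\min_{\ts\in\cT}X_\ts)$. This function equals $1$ on $A$ and $0$ on $B$.

A spin flip changes each $X_\ts$ by at most $3/\sqrt n$. Hence $\partial_ig(\si)=0$ unless $|\min_\ts X_\ts|\le L+1$. In that case $m(\si)$ is within $O(\eps)$ of $\cW$, because $\sqrt2\min_\ts v_\ts\cdot m=m_1-\max_{\ell\ge2}|m_\ell|$. Suppose that such a $\si$ lies in no $R_\ts$. By \eqref{eq:gauss} and Proposition~\ref{prop:land}(b), $\Phi(x)\ge-\frac12\delta+c$ with conditional probability at least $\frac12$. By \eqref{eq:LD}, these configurations contribute at most $2n\,\ee^{-n(\delta/2+c/2)}$ to $\cE(g)$. This is negligible by Lemma~\ref{lem:valley}.

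On $R_\ts$ and at its neighbours the minimum is attained by $X_\ts$. There
\[
(\partial_ig)^2\le[1+O(\eps)]\,\frac{(v_\ts\cdot\xi_i)^2}n\,\frac\lambda{2\pi}\,\ee^{-\lambda X_\ts^2}.
\]
Using $\sech^2\le1$ and Lemma~\ref{lem:weight}, we obtain
\begin{equation}\label{eq:upper}
\capa(A,B)\le[1+O(\eps)]\sum_{\ts}\frac\lambda{2\pi}\sqrt{\frac{2\pi}\gamma}\,W_\ts=[1+O(\eps)]\sum_\ts\capa_\ts\le\ee^{-n(\delta/2-C\eps)}.
\end{equation}

\subsubsection{Lower bound: differentiation along the unstable direction}

\begin{lemma}[{\bf Energy spent at one saddle point}]\label{lem:lower}
Let $\ts=\frac12(\mm+\ww)\in\cT$. Let $g:\cS_n\to[0,1]$ equal $1$ on $A$ and $0$ on $A_\ww$, and suppose that $\cE(g)\le\ee^{-n(\delta/2-C\eps)}$. Put
\[
E_\ts=\sum_i\mu_n\big(\sech^2(h_i)(\partial_ig)^2;R_\ts\big),\qquad E'_\ts=Q\big(\cE_x(g);x\in\cC_\ts\big).
\]
Then $[1-O(\eps)]\sqrt{\capa_\ts}\le\sqrt{E_\ts}+O(\eps)\sqrt{E'_\ts}$.
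\end{lemma}

\begin{proof}
We drop the index $\ts$ from $v$, $G$ and $W$.

\emph{Step 1: the two ends of the cylinder.} The gradient of $\Phi$ at $\ts+yv$ is parallel to $v$. By Lemma~\ref{lem:hess}(b), $\Phi$ decreases along the segment from $\ts+yv+z\in\cC_\ts$ to $\ts+yv$. By \eqref{eq:segment}, every point of $\cC_\ts$ with $y\ge0$ is therefore joined to $\mm$ with $\Delta=0$. Lemma~\ref{lem:path} and a covering give
\[
Q\big((1-g)^2;x\in\cC_\ts,\ y\ge\rho/2\big)\le\ee^{Cn\eps}\cE(g).
\]
On the other hand, $Q(x\in\cC_\ts,\,y\ge\rho/2)\ge\ee^{-n(\delta/2-c)}$ by \eqref{eq:LD} and \eqref{eq:segment}. So $\nu_{y_+}(g)\ge1-\ee^{-cn}$ for some $y_+\in[\rho/2,\rho]$. In the same way, $\nu_{y_-}(g)\le\ee^{-cn}$ for some $y_-\in[-\rho,-\rho/2]$. By \eqref{eq:tilt},
\begin{equation}\label{eq:FTC}
1-2\ee^{-cn}\le\sqrt n\int_{-\rho}^\rho|\Cov_{\nu_y}(g,X)|\,\dd y.
\end{equation}
Since the spins are independent given $x$,
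\begin{equation}\label{eq:split}
\Cov_{\nu_y}(g,X)=\frac1{\sqrt n}\sum_i(v\cdot\xi_i)\,\nu_y\big(\sech^2(\xi_i\cdot x)\,\partial_ig\big)+\Cov_{\nu_y}(\hat g,\hat X).
\end{equation}

\emph{Step 2: error terms.} Put $e(y)=\nu_y(\cE_x(g))^{1/2}$, so that $E'_\ts=Z_n^{-1}\int\ee^{-nG(y)}e(y)^2\dd y$. For any function $\zeta\ge0$, Cauchy--Schwarz and \eqref{eq:density} give
\begin{equation}\label{eq:error}
\sqrt n\int_{-\rho}^\rho\zeta(y)e(y)\,\dd y\le\Big(\frac{E'_\ts}W\int\zeta(y)^2\,\ee^{-\gamma Y^2/4}\,\dd Y\Big)^{1/2}.
\end{equation}
The last integral is $O(\eps^2)$ for $\zeta=\eps+|y|$, and also for $\zeta=\mathbf 1\{|Y|>L\}$. We use this three times.

First, $\Var_{\nu_y}(\hat g)\le Ce(y)^2$ by \eqref{eq:BL} and \eqref{eq:transfer}. By Lemma~\ref{lem:profile}(a), the last term of \eqref{eq:split} is at most $C(\eps+|y|)e(y)$ in modulus.

Second, let $\Omega_i=\{|m^{(i)}-\ts|\le\rho/4\}$. This event depends only on $\si_{-i}$ and is contained in $R_\ts$. Lemma~\ref{lem:profile}(a) gives $\nu_y(\Omega_i^c)\le C(\eps+|y|)^2$. By Cauchy--Schwarz, inserting $\mathbf 1_{\Omega_i}$ in the $i$-th summand of \eqref{eq:split} changes the sum by at most $C(\eps+|y|)e(y)$.

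Third, the resulting sum is at most $Ce(y)$ in modulus. We use this bound where $|Y|>L$.

Altogether, \eqref{eq:FTC} becomes
\begin{equation}\label{eq:main}
1-2\ee^{-cn}\le\Theta+C\eps\sqrt{E'_\ts/W},
\end{equation}
where
\[
\Theta=\sum_i|v\cdot\xi_i|\int_{|Y|\le L}\nu_y\big(\sech^2(\xi_i\cdot x)\,|\partial_ig|\,\mathbf 1_{\Omega_i}\big)\,\dd y.
\]

\emph{Step 3: the main term.} By \eqref{eq:density}, for $|Y|\le L$ we have $Z_n\ee^{nG(y)}\le(\sqrt n\,W)^{-1}\ee^{-\gamma'Y^2/2}$, with $\gamma'=\gamma-C\eps$. Dropping the restriction to the cylinder, we get
\[
\Theta\le\frac1{\sqrt n\,W}\sum_i|v\cdot\xi_i|\;Q\big(\ee^{-\gamma'Y^2/2}\sech^2(\xi_i\cdot x)\,|\partial_ig|\,\mathbf 1_{\Omega_i}\big).
\]
We integrate out $x$ before applying Cauchy--Schwarz, which is what makes the bound sharp. Given $\si_{-i}$, the field $x$ has density $\ee^{-\beta M/2n}\cosh(\xi_i\cdot x)/\cosh h_i$ with respect to the Gaussian law with mean $m^{(i)}$ and covariance $(\beta/n)I$. Put $X^{(i)}=X_\ts-(v\cdot\xi_i)\si_i/\sqrt n$. Then
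\[
Q\big(\ee^{-\gamma'Y^2/2}\sech^2(\xi_i\cdot x)\,\big|\,\si_{-i}\big)\le\frac{\sech h_i}{\sqrt{1+\beta\gamma'}}\exp\Big[-\frac{\beta^2\gamma'}{2(1+\beta\gamma')}(X^{(i)})^2\Big].
\]
Now $1+\beta\gamma=\beta$ and $(X^{(i)})^2\ge(1-\eps)X_\ts^2-2\eps$. So the right-hand side is at most $[1+O(\eps)]\beta^{-1/2}\sech(h_i)\,\ee^{-\lambda'X_\ts^2/2}$, with $\lambda'=\lambda+O(\eps)$. By Cauchy--Schwarz and Lemma~\ref{lem:weight},
\[
\Theta^2\le[1+O(\eps)]\,\frac{E_\ts}{\beta W^2}\,\mu_n\big(\ee^{-\lambda'X_\ts^2};R_\ts\big)\le[1+O(\eps)]\,\frac{E_\ts}{\capa_\ts}.
\]
Inserting this into \eqref{eq:main} completes the proof.
\end{proof}

By \eqref{eq:upper}, the lemma applies to $g^*$ at every $\ts\in\cT$. By disjointness and \eqref{eq:transfer}, both $\sum_\ts E_\ts$ and $\sum_\ts E'_\ts$ are at most $\capa(A,B)$. The triangle inequality in $\ell^2(\cT)$ now gives the lower bound in Proposition~\ref{prop:cap}. \qed

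\subsection{Coupling inside the valley}\label{sec:coupling}

\begin{lemma}[{\bf Coupling}]\label{lem:coupling}
Two copies of the dynamics started in $A$ can be coupled so that, with probability at least $1-\ee^{-c\sqrt n}$, they agree at time $n^2$ and both satisfy $\dist(m(\si_t),K_\mm)\le\rho/2$ for all $t\le n^2$.
\end{lemma}

\begin{proof}
Let $V=\dist(m,K_\mm)^2$, and suppose that $V\le\rho^2$. Write $m=ue_1+d$, where $ue_1$ is the nearest point of $K_\mm$. We have $\nabla\Phi_n(ue_1)=f'(u)e_1+O(\eps)$. Also $f'(u)\,d\cdot e_1\ge0$, as is seen by treating $u=a$, $a<u<\beta$ and $u=\beta$ separately. So Lemma~\ref{lem:hess}(a) gives $d\cdot\nabla\Phi_n(m)\ge\kappa V-C\eps$.

Since $|h_i-\xi_i\cdot m|=\beta M/n$,
\[
\cL m=\frac\beta n\sum_i\xi_i(\tanh h_i-\si_i)=-\beta\nabla\Phi_n(m)+O(\eps^2).
\]
Flipping spin $i$ changes $V$ by $\Delta_i=-4\beta\si_i\,\xi_i\cdot d/n+O(M/n^2)$. Hence $\cL V\le-2\kappa V+C\eps$ and $\sum_i\Delta_i^2\le C/n$. Therefore
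\[
\cL\,\ee^{\sqrt nV}\le\ee^{\sqrt nV}\big[\sqrt n(-2\kappa V+C\eps)+C\big].
\]
This is negative for $\rho^2/16\le V\le\rho^2$, and at most $Cn\,\ee^{\sqrt n\rho^2/16}$ for smaller $V$. By optional stopping, the process started in $A$ reaches $\{V>\rho^2/4\}$ before time $n^2$ with probability at most $Cn^3\ee^{-3\sqrt n\rho^2/16}$.

Let $Q'$ be $Q$ conditioned on $\dist(x,K_\mm)\le\rho$, and let $\mu'$ be its spin marginal. Given $x$, the spins have the same law as before. By Lemma~\ref{lem:hess}(a), \eqref{eq:BL} and the argument for \eqref{eq:transfer},
\[
\Var_{\mu'}(g)=Q'(\Var(g\mid x))+\Var_{Q'}(\hat g)\le C\,Q'(\cE_x(g))\le C\sum_i\mu'\big(\Var_{\mu'}(g\mid\si_{-i})\big).
\]
So the heat-bath dynamics for $\mu'$ has spectral gap at least $c$. Moreover $\min\mu'\ge\ee^{-Cn}$, because $\sum_i|\xi_i\cdot x|\le Cn$ on the support of $Q'$. From any initial state, this dynamics is thus within $\ee^{-n}$ of $\mu'$ in total variation at time $n^2$.

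Finally, $\mu'(\si)$ is proportional to $\mu_n(\si)\,Q(\dist(x,K_\mm)\le\rho\mid\si)$. By \eqref{eq:gauss}, the flip rates for $\mu'$ and $\mu_n$ differ by $O(\ee^{-cn})$ on $\{V\le\rho^2/4\}$. We couple each copy with a copy of the $\mu'$-dynamics, and couple the latter two optimally at time $n^2$.
\end{proof}

\section{Proof of the theorems}\label{sec:proofs}

Sections~\ref{sec:mean} and \ref{sec:exp} prove Theorems~\ref{thm:mean} and \ref{thm:exp}. Section~\ref{sec:random} proves Theorem~\ref{thm:random}. Section~\ref{sec:rate} proves Theorem~\ref{thm:rate}, with the help of Appendix~\ref{app}.

\subsection{Average crossover time}\label{sec:mean}

Let $\nu_{A,B}=\mu_n\,(-\cL g^*)\mathbf 1_A/\capa(A,B)$ be the last-exit biased distribution on $A$. For every function $\phi$, reversibility gives the standard identity (see \cite[Chapter 7]{BdH15})
\begin{equation}\label{eq:green}
\bE_{\nu_{A,B}}\Big[\int_0^{\tau_B}\phi(\si_t)\,\dd t\Big]=\frac{\mu_n(g^*\phi)}{\capa(A,B)}.
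\end{equation}
Put $\Lambda=\bE_{\nu_{A,B}}[\tau_B]$. By Lemma~\ref{lem:valley}, $\mu_n(g^*)=[1+O(\ee^{-cn})]\,\mu_n(A)$. With Proposition~\ref{prop:cap} we obtain
\[
\Lambda=[1+O(\eps)]\,\frac{2\pi}{\beta\sqrt{\gamma(1/\beta-1+q_*)}}\;\frac{W_\mm}{\sum_\ts W_\ts}=\ee^{n\delta/2+O(n\eps)}.
\]
The middle expression is the right-hand side of \eqref{eq:EK}.

Let $T^*=\max_{\si\in\cS_n}\bE_\si[\tau_B]$. By Lemma~\ref{lem:coupling}, $\bE_\si[\tau_B]$ varies over $A$ by at most $\ee^{-c\sqrt n}(n^2+T^*)$. By the strong Markov property and Lemma~\ref{lem:traps},
\[
T^*\le\ee^{n(\delta/2-c)}+\Lambda+\ee^{-c\sqrt n}(n^2+T^*).
\]
So $T^*\le2\Lambda$, and $\bE_\si[\tau_B]=[1+O(\ee^{-c\sqrt n})]\Lambda$ uniformly in $\si\in A$. \qed

\subsection{Exponential law}\label{sec:exp}

Fix $s>0$ and put $\phi(\si)=\bE_\si[\ee^{-s\tau_B/\Lambda}]$. By Lemma~\ref{lem:coupling}, $\phi=\phi_A+o(1)$ uniformly on $A$, where $\phi_A=\nu_{A,B}(\phi)$. The Markov property gives
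\[
1-\phi(\si)=\frac s\Lambda\,\bE_\si\Big[\int_0^{\tau_B}\phi(\si_t)\,\dd t\Big].
\]
Average over $\nu_{A,B}$, and use \eqref{eq:green} and Lemma~\ref{lem:valley}. This yields $1-\phi_A=s\,\mu_n(g^*\phi)/\mu_n(g^*)=s\phi_A+o(1)$. Hence $\phi\to1/(1+s)$ uniformly on $A$, which is the Laplace transform of the unit exponential law. \qed

\subsection{Randomness of the exponent}\label{sec:random}

We have $\Phi_n(\mm)=-\delta$. For $\ts=\frac a2(e_1\pm e_\ell)$, the quantity $|\xi_i\cdot\ts|$ equals $a$ at $\frac12(n\pm\xi^1\cdot\xi^\ell)$ sites and $0$ at the others. By Lemma~\ref{lem:profile}(c),
\[
n[F_n(\ts)-F_n(\mm)]=\frac{n\delta}2\mp\frac{\log\cosh a}2\,\xi^1\cdot\xi^\ell+O(M+\log n).
\]
The sum in \eqref{eq:EK} has fewer than $2n$ terms, so Theorem~\ref{thm:random} follows. \qed

\subsection{Exponent at positive load}\label{sec:rate}

Define $F_n$ at all memories and all two-pattern mixtures by symmetry.

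\begin{proposition}[{\bf Limits of the levels}]\label{prop:RS}
Let $M/n\to\alpha\in[0,\alpha_0]$. There are deterministic numbers $k_n$ such that, in $\cP$-probability, $F_n(\cc)+k_n\to F_{\beta,\alpha}(\mm_\alpha)$ uniformly over all memories $\cc$, and $F_n(\cc)+k_n\to F_{\beta,\alpha}(\ts_\alpha)$ uniformly over all two-pattern mixtures $\cc$.
\end{proposition}

For $\alpha=0$ this follows from Lemmas~\ref{lem:profile}(c) and \ref{lem:typ}(c). For $\alpha>0$ it is proved in Appendix~\ref{app}. Together with Theorem~\ref{thm:mean}, it gives the first limit in Theorem~\ref{thm:rate}. Write $\Gamma=\Gamma(\beta,\alpha)$.

Let $\lambda_1$ be the spectral gap. By \eqref{eq:tail}, $c/\lambda_1\le t_{\rm mix}\le Cn/\lambda_1$, so it suffices to estimate $\lambda_1$. Spin-flip symmetry and Lemma~\ref{lem:valley} give $\mu_n(B)\ge\frac13$. Hence
\[
\lambda_1\le\frac{\cE(g^*)}{\Var_{\mu_n}(g^*)}\le\frac{\capa(A,B)}{\mu_n(A)\mu_n(B)}\le\ee^{-n(\Gamma-o(1))}.
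\]

For the converse, note that the $2M$ numbers $\mu_n(A_\ww)$ agree up to factors $\ee^{o(n)}$ and have sum $1-o(1)$. So each of them is $\ee^{o(n)}$, and $\capa_\ts=\ee^{-n(\Gamma+o(1))}$ at every mixture.

Let $\ww\ne\pm\mm$. Since $\capa(A,A_\ww)\le\capa(A,B)$, Lemma~\ref{lem:lower} applies to the equilibrium potential of the pair $(A,A_\ww)$. It gives $\capa(A,A_\ww)\ge\ee^{-n(\Gamma+o(1))}$. Put $T^*=\max_{\si\in\cS_n,\,\ww\in\cM}\bE_\si[\tau_{A_\ww}]$. By \eqref{eq:green} for this pair and Lemma~\ref{lem:coupling},
\[
\bE_\si[\tau_{A_\ww}]\le\ee^{n(\Gamma+o(1))}+\ee^{-c\sqrt n}(n^2+T^*),\qquad\si\in A.
\]
The same holds for any two memories that are not opposite, and opposite memories are connected in two such steps. Since $\Gamma=\delta/2+O(\alpha)$, Lemma~\ref{lem:traps} now yields $T^*\le\ee^{n(\Gamma+o(1))}$.

Finally, let $\cL g=-\lambda_1g$ with $\max|g|=1$, and put $\tau=\tau_A+n^2$. By Dynkin's formula, $|\bE_\si[g(\si_\tau)]-g(\si)|\le\lambda_1(T^*+n^2)$. By Lemma~\ref{lem:coupling}, $\bE_\si[g(\si_\tau)]$ is independent of $\si$ up to $o(1)$. Since $g$ has mean zero, its oscillation is at least $1$. Thus $1\le2\lambda_1(T^*+n^2)+o(1)$, and $\lambda_1\ge\ee^{-n(\Gamma+o(1))}$. \qed

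\appendix

\section{Limits of the levels}\label{app}

We prove Proposition~\ref{prop:RS} for $\alpha>0$. We use the cavity method in the spirit of \cite{PST94,T11}. Since the first two coordinates are held fixed, the argument applies at the saddle point as well as in the well.

Let $\cc$ be $(a,0)$ or $(\frac a2,\frac a2)$, and let $v'$ be a unit vector in $\R^2$ orthogonal to $v=v_\cc$. Fix $w$ in the square $\mathcal D_\cc=\{\cc+yv+sv':|y|,|s|\le\rho\}$. Write
\[
S_i=w_1\xi_i^1+w_2\xi_i^2,\qquad\zeta_i=(\xi_i^\ell)_{\ell\ge3},\qquad u_i=\zeta_i\cdot z,\qquad z\in\R^{M-2}.
\]
For $I\subset[n]$, put
\[
U_I(z)=\frac{|z|^2}{2\beta}-\frac1n\sum_{i\in I}\log\cosh(S_i+u_i),\qquad Z_I=\int_{|z|\le\rho}\ee^{-nU_I(z)}\dd z.
\]
Let $\langle\cdot\rangle_I$ be the corresponding Gibbs average, and set
\[
\bar z_I=\langle z\rangle_I,\qquad p_I=|\bar z_I|^2,\qquad\chi_I=\langle|z-\bar z_I|^2\rangle_I.
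\]
Below, $I$ is deterministic and $o(1)$ means convergence to $0$ in $\cP$-probability.

Removing sites only increases $\nabla^2U_I$. So, by Lemma~\ref{lem:hess}, $\nabla^2U_I\ge\kappa$ on the ball with probability tending to $1$. Given the $S_i$, the coordinates of $\nabla U_I(0)$ are independent Rademacher sums with variance at most $1/n$. Hence $|\nabla U_I(0)|\le2\eps$ with probability tending to $1$. By \eqref{eq:BL} and \eqref{eq:moment}, the Gibbs mass of $\{|z|>\rho/2\}$ is then at most $\ee^{-cn}$.

\subsection{Cavity fields}

We establish three facts.

(i) \emph{For $i\notin I$ and fixed $t\in\R$,
\begin{equation}\label{eq:laplace}
\big\langle\ee^{t\zeta_i\cdot(z-\bar z_I)}\big\rangle_I=\ee^{t^2\chi_I/2}+o(1).
\end{equation}
The same holds for the first derivative in $t$.}

Let $\dot z,\dot z'$ be independent copies of $z-\bar z_I$. They have norm at most $2\rho$. By \eqref{eq:BL}, the quantities $|\dot z|^2-\chi_I$, $\dot z\cdot\dot z'$ and $\max_\ell|\dot z_\ell|$ tend to $0$ in Gibbs probability. The first two moments of the left-hand side of \eqref{eq:laplace} with respect to $\zeta_i$ are therefore
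\[
\Big\langle\prod_\ell\cosh(t\dot z_\ell)\Big\rangle_I=\ee^{t^2\chi_I/2}+o(1),\qquad\Big\langle\prod_\ell\cosh\big(t(\dot z_\ell+\dot z'_\ell)\big)\Big\rangle_I=\ee^{t^2\chi_I}+o(1).
\]
This proves \eqref{eq:laplace}. The statement on the derivative follows by convexity in $t$.

(ii) \emph{We have $\max_\ell|\bar z_{I,\ell}|=o(1)$. So, for $i\notin I$, the conditional law of $\zeta_i\cdot\bar z_I$ given the sites in $I$ is asymptotically that of $\sqrt{p_I}\,N$.}

Let $\ee^{-nV_\ell}$ be the marginal density of $z_\ell$. By Pr\'ekopa's theorem, $V_\ell''\ge\kappa$. The radius of the section of the ball has zero derivative at $z_\ell=0$, so
\[
V_\ell'(0)=-\frac1n\sum_{i\in I}\xi_i^\ell\,\big\langle\tanh(S_i+u_i)\,\big|\,z_\ell=0\big\rangle_I.
\]
The conditional averages do not depend on the pattern $\xi^\ell$. By Hoeffding's inequality, $\max_\ell|V_\ell'(0)|\le n^{-1/3}$ with probability tending to $1$. Now apply \eqref{eq:moment} in dimension one, and then Lindeberg's central limit theorem.

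(iii) \emph{Adding one site to $I$ changes $\bar z_I$ (in norm), $p_I$ and $\chi_I$ by $o(1)$.}

The new measure has density at most $\cosh(S_i+u_i)$ with respect to the old one, and $\fE\langle\cosh^2(S_i+u_i)\rangle_I\le C$. By \eqref{eq:BL}, the function $|z|^2$ and all linear forms of norm $1$ have Gibbs variance $O(1/n)$. The claim follows by Cauchy--Schwarz.

\subsection{Self-consistency}

Let $|I|/n\to\vartheta\in(0,1]$, and drop the index $I$. For $i\in I$, put
\[
b_i=\zeta_i\cdot\bar z_{I\setminus\{i\}},\qquad t_i=\tanh(S_i+b_i),\qquad\phi_i=\tanh(S_i+u_i).
\]
The measure $\langle\cdot\rangle$ is $\langle\cdot\rangle_{I\setminus\{i\}}$ tilted by $\cosh(S_i+u_i)$. So (i) with $t=\pm1$ and (iii) give
\begin{equation}\label{eq:cavity}
\langle\phi_i\rangle=t_i+o(1),\qquad\langle u_i\rangle=b_i+\chi t_i+o(1),\qquad\langle u_i\phi_i\rangle=b_it_i+\chi+o(1).
\end{equation}
These errors also vanish in $L^1(\cP)$, because $b_i$ is sub-Gaussian and $\fE\langle u_i^2\rangle\le\fE\langle u_i^2\cosh(S_i+u_i)\rangle_{I\setminus\{i\}}\le C$.

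Integration by parts, with a smooth cutoff equal to $1$ on $\{|z|\le\rho/2\}$, gives $\langle\nabla U\rangle=o(1)$ and $\langle z\cdot\nabla U\rangle=\alpha+o(1)$. Taking the scalar product of the first identity with $\bar z$, we find
\begin{equation}\label{eq:IBP}
\frac p\beta=\frac1n\sum_{i\in I}\langle u_i\rangle\langle\phi_i\rangle+o(1),\qquad\frac{p+\chi}\beta=\alpha+\frac1n\sum_{i\in I}\langle u_i\phi_i\rangle+o(1).
\end{equation}

For $i\ne j$, the vector $\bar z_{I\setminus\{i\}}-\bar z_{I\setminus\{i,j\}}$ is $o(1)$ and independent of $\zeta_i$. Hence $b_i=\zeta_i\cdot\bar z_{I\setminus\{i,j\}}+o(1)$, and likewise for $b_j$. By (ii) and (iii), given the other sites, $(S_i,b_i)$ and $(S_j,b_j)$ are asymptotically independent copies of $(S_w,\sqrt p\,N)$. Put $q=q(p)=\fE\tanh^2(S_w+\sqrt p\,N)$, where $p$ is held fixed in the expectation. A second moment computation and Gaussian integration by parts give
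\[
\frac1{|I|}\sum_{i\in I}t_i^2=q+o(1),\qquad\frac1{|I|}\sum_{i\in I}b_it_i=p(1-q)+o(1).
\]
Inserting this and \eqref{eq:cavity} into \eqref{eq:IBP}, we see that the following equations hold up to $o(1)$:
\begin{equation}\label{eq:fixed}
\chi d=\alpha,\qquad pd=\vartheta\chi q,\qquad\text{where }d=1/\beta-\vartheta(1-q).
\end{equation}

For $p\in[0,\rho^2]$ we have $1-q\le1-\frac12q_*+C\rho$, so $d\ge c$ by Lemma~\ref{lem:hess}. Gaussian integration by parts shows that $q$ is smooth in $(p,w)$ with bounded derivatives. So for small $\alpha$ the map $p\mapsto\vartheta\alpha q/d^2$ is a contraction of $[0,\rho^2]$. Hence \eqref{eq:fixed} has a unique solution $(p_\vartheta,\chi_\vartheta)$, which is smooth in $\vartheta$ and $w$, and $(p_I,\chi_I)\to(p_\vartheta,\chi_\vartheta)$ in probability. At $\vartheta=1$ we recover \eqref{eq:RS}.

\subsection{Free energy}

For $i\notin I$, the increment $\log(Z_{I\cup\{i\}}/Z_I)=\log\langle\cosh(S_i+u_i)\rangle_I$ is non-negative and has a bounded exponential moment. By (i) and (ii), its mean converges to
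\[
\omega(p_\vartheta,\chi_\vartheta),\qquad\text{where }\ \omega(p,\chi)=\tfrac12\chi+\fE\log\cosh(S_w+\sqrt p\,N).
\]
Equations \eqref{eq:fixed} say that $(p_\vartheta,\chi_\vartheta)$ is a stationary point of
\[
\Psi_\vartheta(p,\chi)=\vartheta\,\omega(p,\chi)-\frac{p+\chi}{2\beta}+\frac\alpha2\Big[1+\frac p\chi+\log\frac\chi{\alpha\beta}\Big].
\]
So $\frac{\dd}{\dd\vartheta}\Psi_\vartheta(p_\vartheta,\chi_\vartheta)=\omega(p_\vartheta,\chi_\vartheta)$, and $\Psi_0(p_0,\chi_0)=\Psi_0(0,\alpha\beta)=0$. Adding the sites one at a time and using dominated convergence, we obtain
\begin{equation}\label{eq:limit}
\frac1n\fE\log\frac{Z_{[n]}}{Z_\emptyset}\longrightarrow\Psi_1(p_1,\chi_1)=\frac{|w|^2}{2\beta}-F_{\beta,\alpha}(w).
\end{equation}
The last equality follows by substituting $\chi_1=\alpha/d$.

Reveal the sites one at a time. The martingale differences of $\log Z_{[n]}$ are differences of conditional expectations of $\log(Z_{[n]}/Z_{[n]\setminus\{i\}})$, so they have bounded eighth moments. By Burkholder's inequality, $n^{-1}\log Z_{[n]}$ deviates from its mean by a fixed amount with probability $O(n^{-4})$. It is also Lipschitz in $w$, uniformly in $n$ and in the patterns. A union bound shows that $n^{-1}\log(Z_{[n]}/Z_\emptyset)$ converges in probability to the limit in \eqref{eq:limit}, uniformly in $w\in\mathcal D_\cc$, and simultaneously for the $O(M^2)$ images of $\cc$ under signed permutations.

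In \eqref{eq:G} we may replace the ball in $v^\perp$ by the larger convex set $\{sv'+z:|s|\le\rho,\,|z|\le\rho\}$. Indeed, by \eqref{eq:moment} and \eqref{eq:perp}, the second moment on this set is at most $C(\eps^2+\rho^4)\le\rho^2/2$, so the ball carries at least half of the integral. With $k_n=n^{-1}\log Z_\emptyset$, Laplace's method in the variable $s$ gives
\[
G_\cc(y)+k_n\longrightarrow\min_{|s|\le\rho}F_{\beta,\alpha}(\cc+yv+sv'),\qquad\text{uniformly in }|y|\le\rho.
\]

Finally, $F_{\beta,\alpha}=\Phi-\alpha\psi(\fE\tanh^2S_w)+O(\alpha^2)$ in $C^2(\mathcal D_\cc)$, where $\Phi$ is restricted to $\R^2$. In the basis $(v,v')$, the Hessian of $\Phi$ at $\cc$ is diagonal, with non-zero entries $1/\beta-\theta_\cc$ and $1/\beta-1+q_*$. So for small $\rho$ and $\alpha$, the function $F_{\beta,\alpha}$ has a unique stationary point in $\mathcal D_\cc$, at distance $O(\alpha)$ from $\cc$. It is strictly convex near $(a,0)$. Near $(\frac a2,\frac a2)$ it is concave in $y$ and convex in $s$. Taking the minimum, respectively the maximum, over $y$ therefore yields the stationary value. This proves Proposition~\ref{prop:RS} and the expansion in \eqref{eq:Gamma}. \qed

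\end{document}
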